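\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\tol}[2]{\mathcal{T}_{#2}(#1)}

\begin{document}

\title{Leray numbers of tolerance complexes via set pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{$t$-tolerance complex} $\tol{K}{t}$ of a simplicial complex $K$ consists of the sets that can be turned into faces of $K$ by deleting at most $t$ elements. Kim and Lew proved that if $K$ is $d$-collapsible, then $\tol{K}{t}$ is $h(t,d)$-Leray, for an explicit function $h$.

We give a short, self-contained proof of their theorem. Following a non-zero homology group along a collapsing sequence of $K$, we obtain a skew system of set pairs, whose size is bounded by an elementary count. With sharper estimates for set pairs, the same argument replaces $h(t,d)$, which is exponential in $t$ for $d\geq 2$, by $\binom{d+t+1}{d}+\binom{d+t}{d}-2$. A variant of it bounds the Leray number of $\tol{K}{t}$ when $K$ is only assumed to be $d$-Leray.
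\end{abstract}

\section{Introduction}

Let $K$ be a simplicial complex on a finite vertex set $V$. Suppose that a face $\sigma$ with $|\sigma|\leq d$ lies in only one maximal face of $K$. Deleting all the faces that contain $\sigma$ is then an \emph{elementary $d$-collapse}, and $K$ is \emph{$d$-collapsible} if a sequence of such steps deletes every face. For $U\subset V$, write $K[U]=\{A\in K:\, A\subset U\}$. We say that $K$ is \emph{$d$-Leray} if $\tilde H_k(K[U])=0$ whenever $k\geq d$ and $U\subset V$. Homology is taken over an arbitrary fixed field. Both notions go back to Wegner \cite{Weg75}, who showed that nerves of finite families of convex sets in $\mathbb{R}^d$ are $d$-collapsible, and that $d$-collapsible complexes are $d$-Leray.

For an integer $t\geq 0$, the \emph{$t$-tolerance complex} of $K$ is
\[
\tol{K}{t}=\{A\subset V:\, A\setminus D\in K \text{ for some } D\subset V \text{ with } |D|\leq t\}.
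\]
Montejano and Oliveros \cite{MO11} proved a tolerant form of Helly's theorem: if the minimal non-faces of $K$ have size at most $d+1$, then those of $\tol{K}{t}$ have size at most $\eta(d+1,t+1)$. Here the \emph{Erd\H{o}s--Gallai number} $\eta(r,s)$ is the largest number of non-isolated vertices in an $r$-uniform hypergraph that is edge-minimal with covering number $s$. Tuza \cite{Tuz85} showed that
\begin{equation}\label{eq:tuza}
\eta(d+1,t+1)-1\leq \binom{d+t+1}{d}+\binom{d+t}{d}-2,
\end{equation}
and that this has the right order of magnitude. Kim and Lew proposed a homological strengthening of the tolerant Helly theorem.

\begin{conjecture}[Kim and Lew {\cite[Conjecture 1.3]{KL23}}]\label{conj:leray}
If $K$ is $d$-Leray, then $\tol{K}{t}$ is $(\eta(d+1,t+1)-1)$-Leray.
\end{conjecture}

The conjecture is open even for $d$-collapsible $K$; see Selvaraja \cite{Sel26} for recent results on special classes of complexes. The general result in its direction is the main theorem of \cite{KL23}. Set $h(0,d)=d$ and, for $t>0$,
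\[
h(t,d)=d+\sum_{s=1}^{\min\{t,d\}}\binom{d}{s}\bigl(h(t-s,d)+1\bigr).
\]

\begin{theorem}[Kim and Lew {\cite[Theorem 1.5]{KL23}}]\label{thm:main}
If $K$ is $d$-collapsible and $t\geq 0$, then $\tol{K}{t}$ is $h(t,d)$-Leray.
\end{theorem}

The proof in \cite{KL23}, the only one we know of, is a double induction on $t$ and on the size of $K$. It expresses the effect of one collapse through unions of tolerance complexes of links. It relies on the nerve theorem, on the Kalai--Meshulam bound for unions of Leray complexes \cite{KM06}, on the collapsibility of links and induced subcomplexes, and on a normal form for collapses due to Tancer.

Our main contribution is a proof of Theorem \ref{thm:main} that needs none of these. Its only topological tool is the long exact sequence of a pair. We keep two ideas from \cite{KL23}: to treat one collapse at a time, and to sort the faces lost in a collapse by their $t$ vertices outside the collapsed maximal face (compare Proposition 4.3 in the arXiv version of \cite{KL23}). The new point is to work with the \emph{non-faces of $\tol{K}{t}$ in an interval of the Boolean lattice}. A collapse leads from one such family to others of the same kind, with the same $t$. We can therefore run once through the collapsing sequence and record the steps at which the homological degree drops. The record is a skew system of set pairs, and it remains only to count. Set pairs were used earlier by Lew \cite{Lew19}, in a different way, to bound collapsibility numbers of complexes of hypergraphs.

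A better count gives a better theorem.

\begin{theorem}\label{thm:improved}
If $K$ is $d$-collapsible and $t\geq 0$, then $\tol{K}{t}$ is $\left(\binom{d+t+1}{d}+\binom{d+t}{d}-2\right)$-Leray.
\end{theorem}

This is exactly the right-hand side of \eqref{eq:tuza}, so for $d$-collapsible complexes Conjecture \ref{conj:leray} holds up to a constant factor. For fixed $d$ the bound is $O(t^d)$, whereas $h(t,d)\geq d^{t+1}$. In the case $d=2$, $t=1$ it equals $7$, and we do not recover the sharp value $5$, which is a separate result of \cite{KL23}.

The method also applies under the hypothesis of Conjecture \ref{conj:leray}, where we are not aware of any earlier bound depending only on $d$ and $t$.

\begin{theorem}\label{thm:leray}
If $K$ is $d$-Leray and $t\geq 0$, then $\tol{K}{t}$ is $\left((d+1)\binom{d+t+1}{t}-1\right)$-Leray.
\end{theorem}

\subsection{Organization}
Section \ref{sec:background} fixes notation for relative homology and collapses, and Section \ref{sec:pairs} contains a counting lemma for set pairs. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Sections \ref{sec:improved} and \ref{sec:leray}, on which that proof does not depend, contain the proofs of Theorems \ref{thm:improved} and \ref{thm:leray}.

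\section{Background}\label{sec:background}

The symbol $\subset$ allows equality. For $S,U\subset V$, let $[S,U]=\{A:\, S\subset A\subset U\}$; this family is empty unless $S\subset U$. We write $2^U=[\varnothing,U]$.

\subsection{Relative homology}

A \emph{relative complex} is a family $F=X\setminus Y$, where $Y\subset X$ are simplicial complexes, possibly void. Its chain complex $C(F)$ is the quotient of the augmented chain complexes of $X$ and $Y$. Thus $C(F)$ has one generator in degree $|A|-1$ for each $A\in F$, and the usual boundary map with the terms outside $F$ omitted. We denote its homology by $H_k(F)$. If $F$ is itself a simplicial complex, this is its reduced homology.

An interval $[S,U]$ is a relative complex. For $S\subsetneq U$, its chain complex is, up to a shift and signs, the augmented chain complex of the simplex $U\setminus S$, which is exact. Hence
\begin{equation}\label{eq:interval}
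H_k([S,U])\neq 0 \quad\Longrightarrow\quad S=U \ \text{ and }\ k=|S|-1.
\end{equation}

If $F$ is a relative complex and $Z$ is a simplicial complex, then $C(F\cap Z)$ is a subcomplex of $C(F)$ with quotient $C(F\setminus Z)$. The long exact sequence gives
\begin{equation}\label{eq:les}
H_k(F\setminus Z)\neq 0\quad\Longrightarrow\quad H_k(F)\neq 0\ \text{ or }\ H_{k-1}(F\cap Z)\neq 0.
\end{equation}
For $F=2^U$ with $U\neq\varnothing$, the same sequence gives
\begin{equation}\label{eq:complement}
\tilde H_k(Z[U])\cong H_{k+1}(2^U\setminus Z).
\end{equation}

\subsection{Collapsibility}

Let $K$ be a non-void $d$-collapsible complex, where $d\geq 1$. The last step of a collapsing sequence deletes the empty face, so it is applied to a single simplex. Replace this step by collapsing the vertices of that simplex one by one, and stop at $\{\varnothing\}$. Read backwards, the sequence becomes a chain of complexes
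\begin{equation}\label{eq:filtration}
\{\varnothing\}=K_0\subset K_1\subset\cdots\subset K_m=K,
\qquad K_i\setminus K_{i-1}=[\sigma_i,\tau_i],
\end{equation}
where $\sigma_i\subset\tau_i$ and $1\leq|\sigma_i|\leq d$. For $j<i$ we have $\tau_j\in K_{i-1}$ and $\sigma_i\notin K_{i-1}$, and so
\begin{equation}\label{eq:order}
\sigma_i\not\subset\tau_j\qquad\text{for } j<i.
\end{equation}

In Theorems \ref{thm:main} and \ref{thm:improved}, every element of $V$ is understood to be a vertex of $K$. This matters only for $d=0$, where it gives $\tol{K}{t}=K=2^V$ and both theorems are trivial. They are also trivial for void $K$. So in Sections \ref{sec:main} and \ref{sec:improved} we assume that $d\geq1$ and fix a chain \eqref{eq:filtration}.

\section{A combinatorial preliminary}\label{sec:pairs}

A \emph{skew $(d,t)$-system} is a sequence of pairs of sets $(A_1,B_1),\ldots,(A_p,B_p)$, with $p\geq0$, such that $|A_a|\leq d$, $|B_a|\leq t$ and $A_a\cap B_a=\varnothing$ for all $a$, and
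\[
A_a\cap B_b\neq\varnothing\qquad\text{for all } a<b.
\]
The next bound is the standard branching argument for hitting sets.

\begin{lemma}\label{lem:count}
A skew $(d,t)$-system has at most $r_t=1+d+\cdots+d^t$ pairs.
\end{lemma}
\begin{proof}
We use induction on $t$. Every $B_b$ with $b>1$ contains an element of $A_1$. If $t=0$, this forces $p\leq 1$. Let $t>0$ and $v\in A_1$, and consider the indices $b$ with $v\in B_b$. None of the corresponding sets $A_b$ contains $v$, so the pairs $(A_b,B_b\setminus\{v\})$ form a skew $(d,t-1)$-system. Summing over $v\in A_1$ gives $p\leq 1+dr_{t-1}=r_t$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For $0\leq i\leq m$, let $T_i=\tol{K_i}{t}$, always formed on the whole set $V$. For $S,U\subset V$, define the relative complex
\[
F_i(S,U)=[S,U]\setminus T_i.
\]
We first examine a single collapse.

\begin{lemma}\label{lem:step}
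Let $i\geq 1$, and suppose that $H_k(F_i(S,U))\neq 0$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $H_k(F_{i-1}(S,U))\neq 0$;
\item[(b)] $H_{k-1}\bigl(F_{i-1}(S\cup\sigma_i,\,U\cap(\tau_i\cup W))\bigr)\neq0$ for some $W\subset V\setminus\tau_i$ with $|W|=t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{eq:new}
A\in T_i\setminus T_{i-1}\quad\Longrightarrow\quad \sigma_i\subset A\ \text{ and }\ |A\setminus\tau_i|=t.
\end{equation}
Choose $D$ with $|D|\leq t$ and $A\setminus D\in K_i$. Since $A\notin T_{i-1}$, we have $A\setminus D\in[\sigma_i,\tau_i]$. Thus $\sigma_i\subset A$ and $|A\setminus\tau_i|\leq t$. If the inequality were strict, we could delete from $A$ the set $A\setminus\tau_i$ and one vertex of $\sigma_i$. What remains is a subset of $\tau_i$ not containing $\sigma_i$, hence a face of $K_{i-1}$. This contradicts $A\notin T_{i-1}$, and proves \eqref{eq:new}.

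Every subset of $\tau_i\cup W$ with $|W|=t$ belongs to $T_i$. Together with \eqref{eq:new}, this gives
\[
F_{i-1}(S,U)\cap T_i=\bigcup_{\substack{W\subset V\setminus\tau_i\\ |W|=t}}F_{i-1}(S\cup\sigma_i,\,U\cap(\tau_i\cup W)),
\]
and shows that each member $A$ of the family indexed by $W$ has $A\setminus\tau_i=W$. So no member of one of these families is contained in a member of another, and the chain complex of the union is the direct sum of their chain complexes. Now apply \eqref{eq:les} with $F=F_{i-1}(S,U)$ and $Z=T_i$, noting that $F\setminus Z=F_i(S,U)$.
\end{proof}

Next, we apply the lemma along the whole collapsing sequence.

\begin{proposition}\label{prop:main}
If $\tilde H_k(\tol{K}{t}[U])\neq0$ for some $k\geq 0$ and $U\subset V$, then there is a skew $(d,t)$-system $(A_1,B_1),\ldots,(A_p,B_p)$ such that
\[
k+2\leq p+\max\{|A_1\cup\cdots\cup A_p|,\ t+1\}.
\]
\end{proposition}
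\begin{proof}
Since $k\geq0$, the set $U$ is non-empty, so $H_{k+1}(F_m(\varnothing,U))\neq0$ by \eqref{eq:complement}. Apply Lemma \ref{lem:step} for $i=m,m-1,\ldots,1$, each time choosing an alternative that holds and continuing with the non-zero group it provides. Let $i_1>\cdots>i_p$ be the steps at which (b) is chosen. Put $A_a=\sigma_{i_a}$, and let $B_a$ be the set $W$ used at step $i_a$. At the end we have
\[
H_{k+1-p}(F_0(S,U'))\neq 0,\qquad\text{where}\quad S=\bigcup_{a=1}^p A_a,\quad U'=U\cap\bigcap_{a=1}^p(\tau_{i_a}\cup B_a).
\]

In particular $F_0(S,U')$ is non-empty, so $S\subset U'$. Therefore $A_a\subset\tau_{i_b}\cup B_b$ for all $a,b$. If $a<b$, then $A_a\not\subset\tau_{i_b}$ by \eqref{eq:order}, so $A_a$ meets $B_b$. Also $A_a\cap B_a=\varnothing$, because $A_a\subset\tau_{i_a}$. Hence the pairs $(A_a,B_a)$ form a skew $(d,t)$-system.

Finally, $F_0(S,U')$ consists of the members of $[S,U']$ of size at least $t+1$, so it has the same homology as $[S,U']$ in degrees greater than $t$. By \eqref{eq:interval}, either $k+1-p\leq t$ or $k+1-p=|S|-1$.
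\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\tilde H_k(\tol{K}{t}[U])\neq0$, where $k\geq0$. By Proposition \ref{prop:main} and Lemma \ref{lem:count},
\[
k+2\leq r_t+\max\{dr_t,\ t+1\}=(d+1)r_t,
\]
where we used $r_t\geq t+1$. Thus $\tol{K}{t}$ is $g(t)$-Leray for $g(t)=(d+1)r_t-1$. We have $g(0)=d$ and $g(t)=d+d\,(g(t-1)+1)$ for $t>0$. This is the recursion defining $h(t,d)$ with only the term $s=1$ kept, so $g(t)\leq h(t,d)$.
\end{proof}

\section{An improved bound}\label{sec:improved}

To prove Theorem \ref{thm:improved}, we replace Lemma \ref{lem:count} by the skew version of Bollob\'as's theorem.

\begin{theorem}[Frankl \cite{Fra82}, Kalai \cite{Kal84}]\label{thm:skew}
A skew $(d,t)$-system has at most $\binom{d+t}{d}$ pairs.
\end{theorem}

We also need to bound the union of the sets $A_a$. This problem is studied by Fang, Feng and Wang \cite{FFW26}, and we do not claim the following estimate as new. The proof we include follows Tuza's method \cite{Tuz85}.

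\begin{lemma}\label{lem:union}
Every skew $(d,t)$-system satisfies $|A_1\cup\cdots\cup A_p|\leq\binom{d+t+1}{d}-1$.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. After discarding pairs that are not needed for the union, we may assume that each $A_a$ has an element $x_a$ lying in no other $A_b$. Let $A'_a=A_a\setminus\{x_a\}$, and let $J$ be the set of indices $a$ such that $A'_a\not\subset A'_b$ for all $b>a$. Every $A'_a$ is contained in some $A'_b$ with $b\in J$: take the largest $b$ with $A'_a\subset A'_b$.

For $b\in J$, form $B'_b$ from $B_b$ by replacing each $x_a\in B_b$ with $a\in J$ and $a<b$ by an element of $A'_a\setminus A'_b$. Then $|B'_b|\leq t$ and $A'_b\cap B'_b=\varnothing$. Moreover, $B'_b$ meets $A'_a$ for each $a<b$ in $J$. Indeed, either $B_b$ contains $x_a$, which was replaced by an element of $A'_a$, or $B_b$ contains an element of $A'_a$, which is none of the $x_c$ and so was kept. Hence $(A'_b,B'_b)_{b\in J}$ is a skew $(d-1,t)$-system. By Theorem \ref{thm:skew} and the induction hypothesis,
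\[
\Bigl|\bigcup_{a=1}^p A_a\Bigr|=p+\Bigl|\bigcup_{b\in J}A'_b\Bigr|\leq\binom{d+t}{d}+\binom{d+t}{d-1}-1=\binom{d+t+1}{d}-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:improved}]
Suppose that $\tilde H_k(\tol{K}{t}[U])\neq0$, where $k\geq0$. Since $d\geq1$, we have $t+1\leq\binom{d+t+1}{d}-1$. So Proposition \ref{prop:main}, Theorem \ref{thm:skew} and Lemma \ref{lem:union} give $k+2\leq\binom{d+t}{d}+\binom{d+t+1}{d}-1$, as required.
\end{proof}

\section{Tolerance complexes of $d$-Leray complexes}\label{sec:leray}

Without a collapsing sequence, we run through the possible deleted sets instead. Here we use the following result.

\begin{theorem}[Kalai and Meshulam \cite{KM06}]\label{thm:km}
The intersection of $p$ complexes on $V$, each of them $d$-Leray, is $pd$-Leray.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:leray}]
We may assume that $K$ is non-void. Let $D_1,\ldots,D_n$ be the subsets of $V$ of size at most $t$, and let $X_i=\{A\subset V:\, A\setminus D_i\in K\}$. Each $X_i$ is $d$-Leray, since $X_i[U]$ is a cone if $U$ meets $D_i$, and equals $K[U]$ otherwise. Put $Z_i=X_1\cup\cdots\cup X_i$, so that $Z_0$ is void and $Z_n=\tol{K}{t}$. By \eqref{eq:les}, for every complex $Y$ and every $i\geq 1$,
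\[
H_j(Y\setminus Z_i)\neq0\quad\Longrightarrow\quad H_j(Y\setminus Z_{i-1})\neq0\ \text{ or }\ H_{j-1}((Y\cap X_i)\setminus Z_{i-1})\neq0.
\]

Suppose that $\tilde H_k(\tol{K}{t}[U])\neq0$, where $k\geq0$. By \eqref{eq:complement}, $H_{k+1}(2^U\setminus Z_n)\neq0$. Apply the implication above for $i=n,\ldots,1$, and let $i_1>\cdots>i_p$ be the steps at which the second alternative is chosen. Write $Y_0=2^U$ and $Y_a=Y_{a-1}\cap X_{i_a}$. At the end we have $\tilde H_{k+1-p}(Y_p)\neq0$. As $2^U$ is acyclic, $p\geq1$. Theorem \ref{thm:km} now gives $k+1-p\leq pd-1$, that is, $k+2\leq(d+1)p$.

It remains to bound $p$. The family $Y_{a-1}\setminus Z_{i_a}$, to which step $i_a$ is applied, has non-zero homology, and so it has a member $C_a$. Since $C_a\notin X_{i_a}$, the set $C_a\setminus D_{i_a}$ contains a minimal non-face $E_a$ of $K$. The complex $K[E_a]$ is a sphere of dimension $|E_a|-2$, so $|E_a|\leq d+1$. For $a<b$ we have $C_b\in Y_{b-1}\subset X_{i_a}$, so $C_b\setminus D_{i_a}\in K$, and therefore $D_{i_a}$ meets $E_b$. Thus the pairs $(D_{i_a},E_a)$ form a skew $(t,d+1)$-system, and $p\leq\binom{d+t+1}{t}$ by Theorem \ref{thm:skew}.
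\end{proof}

For fixed $d$, this bound is $O(t^{d+1})$, while Conjecture \ref{conj:leray} predicts $O(t^d)$. We do not know whether the bound of Theorem \ref{thm:improved} holds for all $d$-Leray complexes.

\end{document}
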